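\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Sharp concentration rates and forests of bubbles for sign-changing solutions near criticality in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=|u|^{\frac4{n-2}-\eps}u$ in an arbitrary smooth bounded domain of $\R^n$, $n\geq3$, as $\eps\to0$. We show that solutions with energy at most $\Lambda<(m+1)S^{n/2}$ are $O(\eps^{\frac12-m})$, whatever their blow-up profiles. This rate is reached only by alternating towers at critical points of the Robin function, with an explicit constant. The tower is unique at a nondegenerate critical point, and it is radial in a ball. We also describe, for every $m$, the blow-up of all solutions with $m$ nodal domains and asymptotically minimal energy. Their bubbles form a rooted forest, the heights in generation $g$ are of order $\eps^{\frac12-g}$, and the children of each bubble gather at a central configuration of the Newtonian many-body problem. The same description holds for all signed sums of standard bubbles, apart from an explicit finite-dimensional degeneracy.
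\end{abstract}

\section{Introduction}

Let $n\geq3$, let $\Omega\subset\R^n$ be a smooth bounded domain, and for $\eps\in(0,\frac4{n-2})$ consider
\begin{equation}\label{eq}
-\Delta u_\eps=|u_\eps|^{\frac4{n-2}-\eps}u_\eps\quad\text{in }\Omega,\qquad u_\eps=0\quad\text{on }\partial\Omega.
\end{equation}
We ask how fast, where, and in which patterns solutions with bounded energy $\int_\Omega|\nabla u_\eps|^2$ concentrate as $\eps\to0$, when nothing is assumed about their sign or symmetry.

\medskip

For \emph{positive} solutions the answer is classical. Atkinson and Peletier \cite{AP87} found the rate $\eps^{-1/2}$ and its constant in a ball. The conjecture of Brezis and Peletier \cite{BP89} on least-energy solutions in general domains was proved by Han \cite{H91} and Rey \cite{R89}. Bahri, Li and Rey \cite{BLR95} (see \cite{R99} for $n=3$) treated any number of positive bubbles. These concentrate with comparable speeds at distinct interior points, and the rate is again $\eps^{-1/2}$ unless a matrix built from the Green function is singular.

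For \emph{sign-changing} solutions most results are constructions. There are solutions with bubbles at distinct points \cite{BMP06,BDP13,RVW26}, and there are towers of bubbles in balls, in symmetric domains, and in all domains \cite{CD06,PW07,MP10}. Results which start from a given solution are much scarcer. Ben Ayed, El Mehdi and Pacella \cite{BEP07} classified nodal solutions with the energy of two bubbles. Radial solutions were studied in \cite{DIP17}, and Grossi, Salda\~na and Tavares \cite{GST18} found all their rates and constants. In particular, the radial solution with $m$ nodal regions has height of order $\eps^{\frac12-m}$. For a recent bubble-tree analysis of the planar problem with large exponent, see \cite{WWWZ26}.

Without symmetry two difficulties arise. The blow-up profiles may be sign-changing solutions of the critical equation in $\R^n$, which are not classified and not known to be nondegenerate. Moreover, the interactions between bubbles have both signs and may cancel.

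\medskip

This paper gives a concentration theory for any number of bubbles in any domain. We need some notation. Let $S$ be the best Sobolev constant, let $2^*=\frac{2n}{n-2}$, and set
\[
\alpha:=\frac{n-2}2,\qquad \gamma:=(n(n-2))^{\frac{n-2}4},\qquad
\kappa_n:=\frac{n-2}4\,\frac{\Gamma(\frac n2)^2}{\Gamma(n)},\qquad t:=\kappa_n\eps .
\]
Let $G(x,y)=|x-y|^{2-n}-H(x,y)$ be the Green function of $\Omega$ and $\tau(x)=H(x,x)$ the Robin function. Given points $x_i\in\Omega$ and scales $\mu_i>0$ depending on $\eps$, put $d_i:=\operatorname{dist}(x_i,\partial\Omega)$ and
\begin{gather*}
U(y):=(1+|y|^2)^{-\alpha},\qquad \lambda_i:=\mu_i^\alpha,\qquad U_i(x):=\frac1{\lambda_i}U\Big(\frac{x-x_i}{\mu_i}\Big),\\
q_{ij}:=\Big(\frac{\mu_i\mu_j}{\mu_i^2+\mu_j^2+|x_i-x_j|^2}\Big)^{\alpha}\ \ (i\neq j),\qquad
q_{ii}:=\Big(\frac{\mu_i}{d_i}\Big)^{n-2},\qquad Q:=\max_{i,j}q_{ij}.
\end{gather*}
Thus $\gamma U_i$ is a standard bubble, with energy $S^{n/2}$ and height $\gamma/\lambda_i$. A sequence of solutions, with $\eps\to0$, is a \emph{sum of $m$ bubbles} if
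\begin{equation}\label{H}
u_\eps=\gamma\sum_{i=1}^m\sigma_iU_i+o(1)\quad\text{in }L^{2^*}(\Omega),\qquad \sigma_i\in\{\pm1\},\qquad Q\to0 .
\end{equation}
It is an \emph{$m$-tower at} $\xi\in\Omega$ if \eqref{H} holds with
\begin{equation}\label{tower}
x_1=\dots=x_m\to\xi,\qquad \sigma_{k+1}=-\sigma_k,\qquad
\lambda_k=\Big(\frac m{\tau(\xi)}\Big)^{\frac12}\frac{\Gamma(m)}{\Gamma(m-k+1)}\,t^{k-\frac12}.
\end{equation}

Our first result requires only an energy bound.

\begin{theo}[Maximal concentration]\label{thm:max}
Let $m\geq1$ and $\Lambda<(m+1)S^{n/2}$, and consider solutions of \eqref{eq} with $\int_\Omega|\nabla u_\eps|^2\leq\Lambda$.
\begin{itemize}
\item[(i)] There are $C,\eps_0>0$ such that $\|u_\eps\|_\infty\leq C\eps^{\frac12-m}$ for all these solutions with $\eps<\eps_0$.
\item[(ii)] If $\eps^{m-1}\|u_\eps\|_\infty\to\infty$ along a sequence $\eps\to0$, then a subsequence is an $m$-tower at a critical point $\xi$ of $\tau$, and
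\[
\lim_{\eps\to0}(\kappa_n\eps)^{m-\frac12}\|u_\eps\|_\infty=\frac{\gamma\,\tau(\xi)^{1/2}}{m^{1/2}\,\Gamma(m)}.
\]
When $u_\eps\rightharpoonup0$, it is enough that $\eps^{m-\frac32}\|u_\eps\|_\infty\to\infty$.
\item[(iii)] If $\xi$ is a nondegenerate critical point of $\tau$, then two $m$-towers at $\xi$, along the same sequence $\eps\to0$, coincide up to sign for small $\eps$.
\end{itemize}
\end{theo}

The towers of Musso and Pistoia \cite{MP10} show that the exponent in (i) is optimal in every domain when $\Lambda>mS^{n/2}$.

Towers are the simplest instance of the following structure. We call a sum of $m$ bubbles a \emph{balanced forest} if $\{1,\dots,m\}$ is the vertex set of a rooted forest, and the children of each vertex are partitioned into \emph{clusters}, in such a way that (F1)--(F3) below hold. Here $M_j$ is one plus the number of descendants of $j$. For a cluster $J$ we write $M_J:=\sum_{j\in J}M_j$, and $x_J$ is the center of any one of its members.
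\begin{itemize}
\item[(F1)] For the roots, $\sigma_j\lambda_j/\sqrt t\to c_j\neq0$ and $x_j\to\xi_j\in\Omega$. The $\xi_j$ are distinct, and $(c,\xi)$ is a critical point of
\[
\frac12\sum_jc_j^2\tau(\xi_j)-\sum_{j<l}c_jc_lG(\xi_j,\xi_l)-\sum_jM_j\log|c_j|.
\]
\item[(F2)] If $J$ is a cluster of children of $k$, then for $j\in J$
\[
-\sigma_k\sigma_j\frac{\lambda_j}{t\lambda_k}\to c_j\neq0,\qquad \frac{x_j-x_J}{t^{1/(n-2)}\mu_k}\to y_j .
\]
The $y_j$ are distinct, and $(c_j,y_j)_{j\in J}$ is a critical point of
\[
\sum_{j}c_j-\sum_{j<l}\frac{c_jc_l}{|y_j-y_l|^{n-2}}-\sum_{j}M_j\log|c_j|.
\]
\item[(F3)] For each $k$ there is $\bar x_k=x_k+o(\mu_k)$ such that the clusters $J$ of children of $k$ satisfy
\[
\frac{x_J-\bar x_k}{t^{1/n}\mu_k}\to\zeta_J,\qquad\text{the $\zeta_J$ are distinct,}\qquad
\zeta_J=\sum_{J'\neq J}M_{J'}\frac{\zeta_J-\zeta_{J'}}{|\zeta_J-\zeta_{J'}|^n}.
\]
\end{itemize}
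All these limits are finite. The system in (F3) defines a \emph{central configuration} of celestial mechanics, with integer masses $M_J$. By (F2), each cluster is an equilibrium of point charges. For a cluster with one element, (F2) says that $\sigma_j=-\sigma_k$ and $\lambda_j/\lambda_k=(M_j+o(1))\kappa_n\eps$. This explains the factorials in \eqref{tower} and in \cite{GST18}: they are products of sizes of subtrees. Note that a balanced forest does not concentrate at $\partial\Omega$.

Each nodal domain carries energy at least $S^{n/2}-o(1)$. The next theorem covers all solutions for which this bound is attained. This class contains the radial solutions of \cite{GST18}, and for $m=2$ it is the class of \cite{BEP07}.

\begin{theo}[Solutions with $m$ nodal domains]\label{thm:nodal}
Let $u_\eps$ be solutions of \eqref{eq} with $m$ nodal domains and $\int_\Omega|\nabla u_\eps|^2\to mS^{n/2}$. Then a subsequence is a balanced forest, with one bubble in each nodal domain. The maximum of $|u_\eps|$ in the $j$-th domain is $(\gamma+o(1))/\lambda_j$. In particular, it is of exact order $\eps^{\frac12-g}$, where $g$ is the generation of $j$ and roots have generation $1$.
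\end{theo}

Without information on nodal domains there is one obstruction. Let $D$ be $\Omega$ or $\R^n$, with Green function $G_D$. A \emph{null configuration in $D$} consists of at least two distinct points $y_j\in D$ and numbers $c_j\neq0$ such that, for each $j$, the function $\sum_lc_lG_D(\cdot,y_l)-c_j|\cdot-y_j|^{2-n}$ vanishes at $y_j$ together with its gradient.

\begin{theo}[Signed sums of bubbles]\label{thm:sum}
Let $u_\eps$ be a sum of $m$ bubbles. Along a subsequence, either
\begin{itemize}
\item[(a)] $Q=O(\eps)$ and $u_\eps$ is a balanced forest, or
\item[(b)] $Q/\eps\to\infty$, two of the scales $\mu_i$ are comparable, and there is a null configuration with at most $m$ points in $\Omega$ or in $\R^n$.
\end{itemize}
\end{theo}

Null configurations in $\Omega$ are the signed version of the singular case in \cite{BLR95}. Their absence in $\R^3$ is equivalent to a conjecture of Bahri and Xu \cite{BX07}, as shown in \cite{CGJL21}, where that conjecture is proved for up to five points. The analogous fact in $\R^n$ gives our first corollary.

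\begin{coro}\label{cor:star}
If $\Omega$ is star-shaped and $m\leq5$, then every sum of $m$ bubbles has a subsequence which is a balanced forest.
\end{coro}

The second corollary is a symmetry result. It singles out the solutions of \cite{GST18} by their height alone.

\begin{coro}\label{cor:ball}
Let $\Omega$ be the unit ball and $\Lambda<(m+1)S^{n/2}$. There are $C,\eps_0>0$ such that, for $\eps<\eps_0$, any solution of \eqref{eq} with $\int_\Omega|\nabla u_\eps|^2\leq\Lambda$ and $\|u_\eps\|_\infty>C\eps^{\frac32-m}$ is radial and has exactly $m$ nodal regions.
\end{coro}

Let us comment on the proofs. They use no finite-dimensional reduction, which is why arbitrary profiles are allowed in Theorem \ref{thm:max}. We first bound $|u_\eps|$ pointwise by a sum of positive bubbles. For critical equations such bounds are due to Premoselli \cite{P21} and Carletti and Premoselli \cite{CP26}; we give a short proof which applies to subsolutions of \eqref{eq}. A Pohozaev identity, with the origin placed as in Devillanova and Solimini \cite{DS02}, then shows that consecutive heights differ at most by a factor $C/\eps$.

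Next we rescale around each bubble so as to obtain a harmonic function with poles, as is customary for positive solutions \cite{L95,D03}. The length $\mu_i\max\{Q,\eps\}^{-1/(n-2)}$ is the right choice here. At this length a bubble feels at most one bubble of a larger scale, so that contributions from larger scales cannot cancel. This defines the forest. The forces which locate the clusters are of lower order, and we isolate them by subtracting an exact smooth solution. Equations like (F3) are known from constructions of clusters in other problems, see \cite{PV19}. Finally, uniqueness follows from differences of Pohozaev identities, in the spirit of \cite{DLY15}, once the two towers have been aligned at their highest point.

\medskip

Section \ref{sec:bd} contains the estimates for general solutions of bounded energy, and Section \ref{sec:harm} the harmonic limits. Theorems \ref{thm:nodal} and \ref{thm:sum} are proved at the end of Section \ref{sec:forest}, and Theorem \ref{thm:max} at the end of Section \ref{sec:tower}. Section \ref{sec:rem} contains the proofs of the corollaries and some remarks.

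\section{Solutions of bounded energy}\label{sec:bd}

From now on $\eps\to0$ along a sequence. We omit the index $\eps$ and pass to subsequences freely, so that all ratios under consideration have finite or infinite limits. We write $a\ll b$, $a\asymp b$, $a\sim b$ if $a/b$ tends to $0$, to a positive number, to $1$, respectively. Put
\[
p_0:=\tfrac{n+2}{n-2}=1+\tfrac2\alpha,\qquad p:=p_0-\eps,\qquad f(u):=|u|^{p-1}u,\qquad \omega:=|\mathbb S^{n-1}|.
\]
Functions on $\Omega$ are extended by zero, and $\cI=(-\Delta)^{-1}$ is the Newtonian potential in $\R^n$.

We begin with the usual decomposition. Let $u$ be nontrivial solutions with energy at most $\Lambda$, and let $u_0$ be their weak limit. Then there are $N\geq0$, points $x_i\in\Omega$, scales $\mu_1\geq\dots\geq\mu_N$ with all $q_{ij}\to0$, and nonzero $V_i\in D^{1,2}(\R^n)$, such that
\begin{gather}
u=u_0+\sum_{i=1}^N\frac1{\lambda_i}V_i\Big(\frac{\cdot-x_i}{\mu_i}\Big)+o(1)\ \text{ in }L^{2^*},\qquad
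\|\nabla u_0\|_2^2+\sum_{i=1}^N\|\nabla V_i\|_2^2\leq\Lambda,\label{dec}\\
-\Delta V_i=\theta_i|V_i|^{p_0-1}V_i\ \text{ in }\R^n,\qquad \theta_i:=\lim\lambda_i^\eps\in(0,1].\label{prof}
\end{gather}
Indeed, the profile decomposition of bounded sequences in $D^{1,2}(\R^n)$ \cite{S95,G98} gives \eqref{dec} with possibly infinitely many terms, where $q_{ij}\to0$ for $i\neq j$ and $V_i$ is the weak limit of $v=\lambda_iu(x_i+\mu_i\cdot)$. Since $\Omega$ is bounded, $\mu_i\to0$. We have $-\Delta v=\lambda_i^\eps f(v)$, so $V_i$ solves the equation in \eqref{prof} with $\theta_i\in[0,1]$, either in $\R^n$ or in a half-space with zero boundary values. As $V_i\neq0$, we get $\theta_i>0$, and the half-space is excluded by \cite{EL82}. By Sobolev's inequality each $V_i$, and $u_0$ if it is nonzero, has energy at least $S^{n/2}$, and at least $2S^{n/2}$ if it changes sign. Hence $N$ is finite. Elliptic regularity and the Kelvin transform give $u_0\in L^\infty$ and $|V_i|\leq CU$. Nontrivial solutions do not tend to zero in $L^{2^*}$, so $N\geq1$ if $u_0=0$. Note that \eqref{H} is a special case of \eqref{dec}, \eqref{prof}.

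Let $PU_i$ be the solution of $\Delta PU_i=\Delta U_i$ in $\Omega$ which vanishes on $\partial\Omega$. By the maximum principle,
\begin{equation}\label{proj}
0\leq PU_i\leq U_i,\qquad U_i-PU_i=(1+o(1))\lambda_iH(x_i,\cdot)\leq C\lambda_id_i^{2-n}\quad\text{in }\Omega.
\end{equation}
The goal of this section is the following.

\begin{prop}\label{prop:bd}
In \eqref{prof} all $\theta_i$ equal $1$. If $L$ is the number of classes of comparable scales among $\mu_1,\dots,\mu_N$, then
\begin{equation}\label{sup}
\|u\|_\infty\leq C\eps^{-L},\qquad\text{and}\qquad\|u\|_\infty\leq C\eps^{\frac12-L}\quad\text{if }u_0=0.
\end{equation}
If \eqref{H} holds, then
\begin{equation}\label{point}
u=\gamma\sum_i\sigma_iPU_i+o\Big(\sum_iU_i\Big)\quad\text{uniformly in }\Omega.
\end{equation}
\end{prop}

In the next two lemmas $\Phi=\sum_iU_i$ is any finite sum with $x_i\in\Omega$, $\mu_i\leq1$ and $\lambda_i^{-\eps}\leq C$. Since $U_i\geq c\lambda_i$ in $\Omega$, we have $\Phi^{-\eps}\leq C$ there. Also $\cI(\Phi^{p_0})\leq C\Phi$.

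\begin{lemma}\label{lem:pot}
Let $W\geq0$.
\begin{itemize}
\item[(a)] $\cI(WU_i)\leq C(n)\|\cI W\|_\infty\, U_i$.
\item[(b)] If $W\to0$ in $L^{n/2}$ and, for some $i$, the functions $\mu_i^2W(x_i+\mu_i\cdot)$ are bounded in $L^{r_1}\cap L^{r_2}$ with $1\leq r_1<\frac n2<r_2$, then $\|\cI W\|_\infty\to0$.
\item[(c)] If $|g|\leq C\Phi^{p_0}$ and $g\to0$ in $L^{\frac{2n}{n+2}}$, then $\cI|g|=o(\Phi)$ uniformly in $\R^n$.
\end{itemize}
\end{lemma}
\begin{proof}
By scaling, (a) follows from
\[
|x-y|^{2-n}U(y)\leq CU(x)\big(|x-y|^{2-n}+|y|^{2-n}\big).
\]
This inequality is clear if $1+|y|\geq\frac12(1+|x|)$. Otherwise $|x-y|\geq\frac12(1+|x|)$, and it is clear again.

In (b) we may rescale to $\mu_i=1$. By interpolation $W\to0$ in $L^r$ for $r_1<r<r_2$. Now apply H\"older's inequality with $r>\frac n2$ on $\{|x-y|<1\}$ and with $r<\frac n2$ on the complement.

For (c), write $|g|\leq\sum_iW_iU_i$ with $W_i=\min\{|g|/U_i,CU_i^{2/\alpha}\}$. After rescaling, $W_i$ is dominated by $C(1+|y|^2)^{-2}$ and tends to zero in measure on bounded sets. Hence (b) and (a) apply.
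\end{proof}

\begin{lemma}\label{lem:sub}
Let $w=w_\eps\geq0$ belong to $L^\infty(\Omega)$ and satisfy $w\leq\cI(w^p)$. If $(w-C_0\Phi)^+\to0$ in $L^{2^*}$ for some $C_0\geq1$, then $w\leq C\Phi$.
\end{lemma}
\begin{proof}
Let $W=w^{p-1}$ where $w>2C_0\Phi$, and $W=0$ elsewhere. Then $W\leq C((w-C_0\Phi)^+)^{2/\alpha}$, so $W\to0$ in $L^{n/2}$. Since $w^p\leq Ww+C\Phi^{p_0}$,
\begin{equation}\label{T}
w\leq Tw+C\Phi,\qquad Tg:=\cI(Wg).
\end{equation}
Fix $q_1<2^*<q_2$ close to $2^*$. By the inequalities of H\"older and Hardy--Littlewood--Sobolev, $T$ has norm $o(1)$ on $L^{q_1}$ and on $L^{q_2}$. Iterating \eqref{T} we obtain $w\leq C\sum_iw_i$, where $w_i=\sum_{k\geq0}T^kU_i$ satisfies $\|w_i\|_q\leq2\|U_i\|_q$ for $q=q_1,q_2$. Therefore $W\leq\sum_i\min\{W,Cw_i^{2/\alpha}\}$. Lemma \ref{lem:pot}(b) applies to each term, with $r_l=\alpha q_l/2$. Thus $\|\cI W\|_\infty\to0$, and $T\Phi\leq\frac12\Phi$ by Lemma \ref{lem:pot}(a). As $\sup w/\Phi$ is finite for each $\eps$, \eqref{T} gives $\sup w/\Phi\leq2C$.
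\end{proof}

We shall use two Pohozaev identities. Let $-\Delta w=\eta f(w)$ in a bounded set $A$, with $\eta\geq0$ constant, and put $\mathcal L=\frac12|\nabla w|^2-\frac\eta{p+1}|w|^{p+1}$. For any $z\in\R^n$,
\begin{align}
\cP(w)&:=\int_{\partial A}\big(\alpha w+(x-z)\cdot\nabla w\big)w_\nu-\mathcal L\,(x-z)\cdot\nu=\frac{\eta\alpha\eps}{p+1}\int_A|w|^{p+1},\label{P}\\
\cF(w)&:=\int_{\partial A}w_\nu\nabla w-\mathcal L\,\nu=0.\label{F}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:bd}]
Put $\mu_0=\lambda_0=1$ and fix $x_0\in\Omega$. Lemma \ref{lem:sub} gives $|u|\leq C\sum_{i=0}^NU_i$, where $U_0$ may be omitted if $u_0=0$. We claim that
\begin{equation}\label{gap}
\lambda_{k+1}\geq c\,\eps\lambda_k\quad(0\leq k<N),\qquad\text{and}\qquad\lambda_1^2\geq c\,\eps\quad\text{if }u_0=0.
\end{equation}
For the first inequality we may assume $\mu_{k+1}\ll\mu_k$. Choose $r\asymp\sqrt{\mu_k\mu_{k+1}}$ such that no $x_j$ satisfies $\frac r4<|x_j-x_{k+1}|<4r$. For $\frac r2<|x-x_{k+1}|<2r$ we then have $|u|\leq K:=C/\lambda_k$, and $r^2K^{p-1}\leq C$. By interior and boundary gradient estimates, $|\nabla u|\leq CK/r$ on $\Omega\cap\partial B_r(x_{k+1})$.

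Apply \eqref{P} in $A=\Omega\cap B_r(x_{k+1})$. If the ball lies in $\Omega$, take $z=x_{k+1}$. Otherwise take $z=\bar x+4r\nu(\bar x)$, where $\bar x\in\partial\Omega$ is closest to $x_{k+1}$. For small $r$ we have $(x-z)\cdot\nu\leq0$ on $\partial\Omega\cap B_r(x_{k+1})$, so this part of $\partial A$ contributes $\frac12\int u_\nu^2(x-z)\cdot\nu\leq0$. By rescaling and Fatou's lemma, $\int_A|u|^{p+1}\geq c$. Hence
\[
c\,\eps\leq Cr^{n-2}K^2\leq C\lambda_{k+1}/\lambda_k.
\]
If $u_0=0$, the same argument around $x_1$, with a small fixed $r$ and $K=C\lambda_1$, gives $\eps\leq C\lambda_1^2$. This proves \eqref{gap}. It follows that $\lambda_i^\eps\to1$. Since $\|u\|_\infty\leq C/\lambda_N$, we obtain \eqref{sup} by using \eqref{gap} once for each class of scales.

Now $|u|^{-\eps}\to1$ uniformly on $\{|u|\geq\eps\}$. Hence
\begin{equation}\label{crit}
f(u)-|u|^{p_0-1}u\to0\ \text{ in }L^{\frac{2n}{n+2}},\qquad |u|^{p+1}-|u|^{2^*}\to0\ \text{ in }L^1.
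\end{equation}
Under \eqref{H}, Lemma \ref{lem:pot}(c) therefore applies to $g=f(u)-\sum_i\sigma_i(\gamma U_i)^{p_0}$, and Green's representation gives \eqref{point}.
\end{proof}

\section{The harmonic limit problem}\label{sec:harm}

In this section and the next we assume \eqref{H}. Set
\[
(s,\vartheta):=(t,1)\quad\text{if }Q=O(\eps),\qquad (s,\vartheta):=(Q,0)\quad\text{if }Q/\eps\to\infty .
\]
Thus $q_{ij}\leq Cs$ and $t/s\to\vartheta$. Define
\[
\ell_i:=\mu_i\,s^{-\frac1{n-2}},\qquad\text{so that}\qquad \ell_i^{n-2}=\lambda_i^2/s,\qquad\mu_i\ll\ell_i\leq Cd_i.
\]
The \emph{cluster} of $i$ is the set of $j$ with $\mu_j\asymp\mu_i$ and $|x_j-x_i|=O(\ell_i)$. The clusters partition $\{1,\dots,m\}$. Since $q_{jl}\leq Cs$, distinct members of the cluster of $i$ are at distance at least $c\ell_i$. We call $k$ a \emph{parent} of $i$ if $\mu_k\gg\mu_i$ and $q_{ik}\asymp s$. For the moment, let
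\begin{equation}\label{M}
M_i:=\#\{j:\ \mu_j=O(\mu_i),\ |x_j-x_i|\ll\ell_i\}.
\end{equation}
Lemma \ref{lem:forest} will show that this agrees with the introduction when $\vartheta=1$.

\begin{prop}\label{prop:harm}
Fix $i$, with cluster $J$, and for $j\in J$ let $c_j=\sigma_j\lim\lambda_j/\lambda_i$ and $y_j=\lim(x_j-x_i)/\ell_i$. The index $i$ has at most one parent. Put $b=\sigma_k\lim q_{ik}/s$ if it has a parent $k$, and $b=0$ otherwise. The limit $D$ of $(\Omega-x_i)/\ell_i$ is $\R^n$ or a homothetic copy of $\Omega$, and it is $\R^n$ if $b\neq0$. For some finite set $Y$,
\begin{equation}\label{h}
h_\eps(y):=\frac{\lambda_i}{\gamma s}\,u(x_i+\ell_iy)\to h(y):=b+\sum_{j\in J}c_jG_D(y,y_j)\quad\text{in }C^1_{loc}(D\setminus Y).
\end{equation}
The regular parts $h_j:=h-c_j|\cdot-y_j|^{2-n}$ satisfy
\begin{equation}\label{bal}
-c_jh_j(y_j)=\vartheta M_j,\qquad\nabla h_j(y_j)=0\qquad(j\in J).
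\end{equation}
If $D=\R^n$, then
\begin{equation}\label{charge}
-b\sum_{j\in J}c_j=\vartheta\sum_{j\in J}M_j,\qquad -b\sum_{j\in J}c_jy_j=\vartheta\sum_{j\in J}M_jy_j.
\end{equation}
\end{prop}

We first look at the bubbles with a larger scale.

\begin{lemma}\label{lem:parent}
Let $\mu_k\gg\mu_i$ and $\rho_{ik}:=(\mu_k^2+|x_i-x_k|^2)^{1/2}$. Then $\ell_i\ll\rho_{ik}$, and both $s^{-1}\lambda_iU_k(x_i+\ell_i\cdot)$ and $s^{-1}\lambda_iPU_k(x_i+\ell_i\cdot)$ converge locally uniformly to the constant $\lim q_{ik}/s$. If $k$ is a parent of $i$, then $\rho_{ik}\ll\ell_k$ and $\ell_i\ll d_i$. In that case $k$ is the only parent of $i$, and it is the parent of every member of the cluster of $i$.
\end{lemma}
\begin{proof}
We have $q_{ik}\sim\lambda_i\lambda_k\rho_{ik}^{2-n}=\lambda_iU_k(x_i)$. Thus $\rho_{ik}^{n-2}\geq c\lambda_i\lambda_k/s\gg\ell_i^{n-2}$, and $U_k\sim U_k(x_i)$ at distance $O(\ell_i)$ from $x_i$. By \eqref{proj}, $s^{-1}\lambda_i(U_k-PU_k)\leq C\lambda_i/\lambda_k\to0$. This proves the convergence, and shows that a parent of $i$ is a parent of its whole cluster.

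If $k$ is a parent, then $\rho_{ik}^{n-2}\asymp\lambda_i\lambda_k/s\ll\ell_k^{n-2}$. Hence $d_i\sim d_k\gg\ell_i$. If $k\neq k'$ were two parents, with $\rho_{ik}\leq\rho_{ik'}$, then
\[
q_{kk'}\geq c\lambda_k\lambda_{k'}\rho_{ik'}^{2-n}\asymp s\lambda_k/\lambda_i\gg s,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harm}]
Since $d_j\geq c\ell_j$, the limit $D$ contains the points $y_j$. It is $\R^n$, a half-space, or a homothetic copy of $\Omega$. Let $Y$ be the set of finite limits of $(x_j-x_i)/\ell_i$ over all $j$ with $\mu_j=O(\mu_i)$.

Insert \eqref{point} in the definition of $h_\eps$. By \eqref{proj}, an index $j\in J$ contributes $c_jG_D(\cdot,y_j)$. For any other $j$ with $\mu_j=O(\mu_i)$,
\[
s^{-1}\lambda_iU_j(x_i+\ell_iy)\leq\frac{\lambda_j}{\lambda_i}\Big|y-\frac{x_j-x_i}{\ell_i}\Big|^{2-n}\to0\quad\text{away from }Y.
\]
The remaining indices contribute $b$, by Lemma \ref{lem:parent}. Moreover $-\Delta h_\eps=\eta f(h_\eps)$ with $\eta=\ell_i^2(\gamma s/\lambda_i)^{p-1}\leq Cs^{1/\alpha}\to0$. This proves \eqref{h}.

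On a small sphere around $z=y_j$, direct computation of the boundary integrals with $\eta=0$ gives
\begin{equation}\label{PF}
\cP(h)=-2\alpha^2\omega\,c_jh_j(y_j),\qquad\cF(h)=-2\alpha\omega\,c_j\nabla h_j(y_j).
\end{equation}
Since $\cF(h_\eps)=0$, we get $\nabla h_j(y_j)=0$. On the corresponding ball $A\subset\Omega$ we have $\cP(u)=\gamma^2s(\cP(h)+o(1))$. If $\mu_k\gg\mu_i$, then $\int_AU_k^{2^*}\leq C\ell_i^n(s/\lambda_i)^{2^*}\to0$. Hence $\int_A|u|^{p+1}\to M_jS^{n/2}$, by \eqref{H} and \eqref{crit}. Now
\[
S^{n/2}=\gamma^{2^*}\omega\int_0^\infty\frac{r^{n-1}\,dr}{(1+r^2)^n}=2n\omega\gamma^2\kappa_n .
\]
Therefore \eqref{P} reads $\cP(u)\sim2\alpha^2\omega\gamma^2M_jt$, and \eqref{bal} follows.

Suppose that $D$ is a half-space. Then $b=0$ by Lemma \ref{lem:parent}, and $|\nabla h|=O(|y|^{1-n})$ at infinity. Apply \eqref{F} to $h$ in $D$ minus small balls around the poles. By \eqref{bal} and \eqref{PF} we get $\int_{\partial D}h_\nu^2=0$. So $h\equiv0$ by unique continuation, which is false.

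Finally let $D=\R^n$, and let $X(y)=y$ or $X(y)=2(e\cdot y)y-|y|^2e$ with $e\in\R^n$. These fields satisfy
\[
(X(y)-X(y'))\cdot(y-y')=\tfrac1{2n}\big(\dv X(y)+\dv X(y')\big)|y-y'|^2 .
\]
Hence the terms involving two poles cancel in the following sum, and
\[
\sum_jc_j\Big(\frac n\alpha X\cdot\nabla h_j+h_j\dv X\Big)(y_j)=b\sum_jc_j\dv X(y_j).
\]
Together with \eqref{bal}, this is \eqref{charge}.
\end{proof}

\begin{lemma}\label{lem:null}
If $Q/\eps\to\infty$, then some cluster has at least two elements, and there is a null configuration with at most $m$ points in $\Omega$ or in $\R^n$.
\end{lemma}
\begin{proof}
Choose $i,k$ with $q_{ik}=Q=s$ and $\mu_i\leq\mu_k$, and apply Proposition \ref{prop:harm} to $i$. Suppose that $J=\{i\}$. If $k=i$, then $d_i=\ell_i$. So $D$ is bounded, $b=0$, and $h_i(0)\neq0$ because the Robin function is positive. If $k\neq i$, then $\mu_k\gg\mu_i$, since otherwise $k\in J$. So $k$ is a parent and $h_i(0)=b\neq0$. Both cases contradict \eqref{bal}. Hence $|J|\geq2$.

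If $b=0$, then \eqref{bal} says that $(c_j,y_j)_{j\in J}$ is a null configuration in $D$. If $b\neq0$, then $|J|<m$, and $h=b+O(|y|^{-n})$ at infinity by \eqref{charge}. Take the Kelvin transform of $h$ about a point which is not a pole. It is a sum of $|J|+1$ poles, and at each of them the regular part vanishes with its gradient.
\end{proof}

\section{Forests of bubbles}\label{sec:forest}

This section is devoted to the following statement.

\begin{prop}\label{prop:forest}
If \eqref{H} holds and $Q=O(\eps)$, then a subsequence is a balanced forest.
\end{prop}

Thus $s=t$ and $\vartheta=1$ until the end of its proof.

\begin{lemma}\label{lem:forest}
The parent relation defines a rooted forest. Its roots are the indices with $\lambda_i\asymp\sqrt t$, and they form one cluster. The set in \eqref{M} consists of $i$ and its descendants.
\end{lemma}
\begin{proof}
If $\ell_i\asymp1$, that is, if $\lambda_i\asymp\sqrt t$, then $D$ is bounded and $i$ has no parent. All such indices lie in one cluster. If $\ell_i\to0$, then $D=\R^n$ and \eqref{charge} gives $b\neq0$. So $i$ has exactly one parent.

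By Lemma \ref{lem:parent}, the descendants of $i$ belong to the set in \eqref{M}. Conversely, let $j$ belong to it. If $\mu_j\asymp\mu_i$, then $j=i$. Otherwise $j$ has a parent $k$. If $\mu_k\gg\mu_i$, Lemma \ref{lem:parent} would give $q_{jk}\sim\lambda_jU_k(x_j)\leq Ct\lambda_j/\lambda_i\ll t$. Hence $\mu_k=O(\mu_i)$. As $|x_k-x_j|\ll\ell_k$, the index $k$ belongs to the same set. Repeating this step we arrive at $i$.
\end{proof}

It remains to locate the children of a bubble. Fix $k$ and a child $i$, and write
\[
\rho:=\rho_{ik},\qquad\delta:=(\rho/\ell_k)^{n-2}=t(\rho/\mu_k)^{n-2}.
\]
Since $q_{ik}\asymp t$, we have $\delta\asymp\lambda_i/\lambda_k\asymp(\ell_i/\rho)^{n-2}$, and $\delta\to0$. Define
\[
\tilde u(y):=\frac{\sigma_k\rho^{n-2}}{\gamma\lambda_k}\,u(x_i+\rho y),\qquad V(y):=(\beta^2+|y-e|^2)^{-\alpha},
\]
where $\beta=\lim\mu_k/\rho$ and $e=\lim(x_k-x_i)/\rho$, so that $\beta^2+|e|^2=1$. Then $-\Delta\tilde u=\eta f(\tilde u)$ with $\eta\sim n(n-2)\mu_k^2/\rho^2$, and $V$ solves the limit equation near the origin.

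Let $\cC$ be the set of clusters $J$ of children of $k$ for which $z_J:=(x_J-x_i)/\rho\to0$. Their members $j$ have $\rho_{jk}\sim\rho$, hence $\lambda_j\asymp\lambda_i$. Let $\cD$ consist of these members and their descendants, and put
\[
\Psi(y):=\frac{\rho^{n-2}}{\lambda_k}\sum_{j\in\cD}U_j(x_i+\rho y).
\]
Fix a large constant $R$ and let $B_J$ be the ball of radius $R\delta^{1/(n-2)}$ around $z_J$. These balls are disjoint, and
\begin{equation}\label{Psi}
\Psi(y)\leq C\delta\sum_{J\in\cC}|y-z_J|^{2-n}\leq C\quad\text{outside }\bigcup_JB_J .
\end{equation}

\begin{lemma}\label{lem:split}
In a small fixed ball $B_{r_0}(0)$ we have $\tilde u=v+\phi$, where
\[
-\Delta v=\eta f(v),\qquad\tfrac12\leq v\leq\tfrac32,\qquad v\to V\text{ in }C^3_{loc},\qquad\phi=0\text{ on }\partial B_{r_0},\qquad|\phi|\leq C\Psi.
\]
Let $z\to0$ and $\delta^{1/(n-2)}\ll r\ll1$, and put $\zeta_J=\lim(z_J-z)/r\in\R^n\cup\{\infty\}$. Then
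\begin{equation}\label{phi0}
\delta^{-1}r^{n-2}\phi(z+r\,\cdot)\to\phi_0:=-\sum_{\zeta_J\neq\infty}M_J|\cdot-\zeta_J|^{2-n}\quad\text{in $C^1_{loc}$ away from the }\zeta_J.
\end{equation}
\end{lemma}
\begin{proof}
We first check that, for small $r_0$, every $j\notin\cD\cup\{k\}$ satisfies $U_j\leq Ct/\lambda_k$ in $B_{r_0\rho}(x_i)$. If $j$ is not a descendant of $k$, then either $\mu_j\gg\mu_k$ and Lemma \ref{lem:parent} applies, or $\mu_j=O(\mu_k)$ and $|x_j-x_k|\geq c\ell_k$ by Lemma \ref{lem:forest}. The bound follows in both cases. Now let $j$ be a child $j'$ of $k$ or a descendant of $j'$. Then $|x_j-x_{j'}|\ll\rho_{j'k}$. If $|x_j-x_i|\ll\rho$, this gives $\rho_{j'k}\sim\rho$ and $j\in\cD$. Hence $|x_j-x_i|\geq c\rho$, and so $|x_j-x_i|\geq c\rho_{jk}$. In the ball we get $U_j\leq C\lambda_j\rho_{jk}^{2-n}\leq Ct/\lambda_k$.

For $j\in\cD\cup\{k\}$, the same bound holds for $U_j-PU_j$ by \eqref{proj}. Since $t/\lambda_k=\delta\lambda_k\rho^{2-n}$, \eqref{point} yields
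\begin{equation}\label{close}
|\tilde u-V|\leq2\Psi+o(1)\quad\text{in }\overline{B}_{r_0}.
\end{equation}
In particular $\tilde u\to V$ on $\partial B_{r_0}$. Recall that $V(0)=1$. For small $r_0$, the contraction principle in $\{\frac12\leq v\leq\frac32\}$ gives a solution of $-\Delta v=\eta f(v)$ with $v=\tilde u$ on $\partial B_{r_0}$. It converges to $V$ uniformly, hence in $C^3_{loc}$.

Let $\phi=\tilde u-v$. Where $|\phi|\leq1$ we have $|\Delta\phi|\leq C(n)|\phi|$. Elsewhere $\Psi\geq\frac13$ by \eqref{close}, so $|\Delta\phi|\leq C\eta\Psi^{p_0}$. By scaling, $\cI(\eta\Psi^{p_0})\leq C\Psi$. Lemma \ref{lem:pot}(a), with $W$ the characteristic function of $B_{r_0}$, now gives
\begin{equation}\label{absorb}
\sup|\phi|/\Psi\leq C(n)r_0^2\sup|\phi|/\Psi+C.
\end{equation}
So $|\phi|\leq C\Psi$ if $r_0$ is small.

Outside the balls $B_J$ we have $|\phi|+|\Delta\phi|\leq C\Psi$. By \eqref{Psi}, the left side of \eqref{phi0} converges to a function which is harmonic away from the $\zeta_J$ and bounded by $C\sum|\cdot-\zeta_J|^{2-n}$. Such a function is a linear combination of these poles, and we find the coefficients from fluxes. Apply \eqref{h} and \eqref{charge} at a member $j$ of $J\in\cC$, for which $b=\lim\sigma_k\lambda_j\lambda_k\rho^{2-n}/t$. This gives
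\[
\int_{\partial B_J}\tilde u_\nu\sim\frac{\sigma_k\lambda_j}{\lambda_k}\,\frac{2\alpha\omega M_J}{b}\sim2\alpha\omega M_J\delta .
\]
The flux of $v$ through $\partial B_J$ is $O(|B_J|)=o(\delta)$. The integral of $|\Delta\phi|$ over $B_{Cr}(z)\setminus\bigcup B_J$ is $O(\delta r^2)=o(\delta)$. This proves \eqref{phi0}.
\end{proof}

\begin{lemma}\label{lem:force}
In the setting of \eqref{phi0}, each finite $\zeta_J$ satisfies
\begin{equation}\label{force}
\nabla v(z+r\zeta_J)+2\alpha\delta r^{1-n}\sum_{\zeta_{J'}\neq\zeta_J,\infty}M_{J'}\frac{\zeta_J-\zeta_{J'}}{|\zeta_J-\zeta_{J'}|^n}
=o\big(|\nabla v(z)|+r+\delta r^{1-n}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Sigma$ be the sphere around $z+r\zeta_J$ whose radius is a small fixed multiple of $r$, and set
\[
\cB(v,\phi):=\int_\Sigma v_\nu\nabla\phi+\phi_\nu\nabla v-(\nabla v\cdot\nabla\phi)\nu .
\]
Since $\cF(\tilde u)=\cF(v)=0$,
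\begin{equation}\label{split}
\cB(v,\phi)+\tfrac12\cB(\phi,\phi)+\eta\int_\Sigma\Big(\int_0^1f(v+a\phi)\,da\Big)\phi\,\nu=0.
\end{equation}
The last term is $-\int_\Sigma\phi\,\Delta v\,\nu+O(\delta^2r^{3-n})$. Let $M>0$ be the sum of the $M_{J'}$ with $\zeta_{J'}=\zeta_J$.

The expression $\cB(v,\phi)-\int_\Sigma\phi\,\Delta v\,\nu$ is the flux of a tensor with divergence $\Delta\phi\,\nabla v-\phi\,\nabla\Delta v$. In this expression replace $v$ by its second-order Taylor polynomial at $z+r\zeta_J$, and $\phi$ by $\delta r^{2-n}\phi_0((\cdot-z)/r)$. The error is $o(\delta)(|\nabla v(z)|+r)$, and the new value is $2\alpha\omega M\delta\,\nabla v(z+r\zeta_J)$.

By \eqref{phi0} and \eqref{PF}, the term $\frac12\cB(\phi,\phi)$ equals $2\alpha\omega M\delta$ times the second term in \eqref{force}, up to $o(\delta^2r^{1-n})$. We conclude by dividing \eqref{split} by $2\alpha\omega M\delta$.
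\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forest}]
We use \eqref{force} with four choices of $z$ and $r$.

First take $z=0$ and let $r\to0$ so slowly that all $\zeta_J=0$ and $\delta r^{1-n}\to0$. Then $2\alpha e=\nabla V(0)=0$. As $i$ was an arbitrary child, all children of $k$ lie at distance $o(\mu_k)$ from $x_k$. Hence $\cC$ contains all their clusters, $\rho\sim\mu_k$, $\delta\sim t$ and $V=U$. Since $D^2U(0)=-2\alpha\,\mathrm{Id}$, the function $v$ has a critical point $z_*\to0$, and
\[
\nabla v(z_*+y)=-2\alpha y+o(|y|)\quad\text{whenever }y\to0.
\]

Next take $z=z_*$ and $r=\max_J|z_J-z_*|$, and suppose that $r\gg\delta^{1/n}$. Dividing \eqref{force} by $r$ gives $\zeta_J=0$ for all $J$, whereas $\max|\zeta_J|=1$. Therefore $|z_J-z_*|=O(\delta^{1/n})$ for all $J$.

Third, suppose that $r:=|z_{J_1}-z_{J_2}|\ll\delta^{1/n}$ for two distinct clusters, and take $z=z_{J_1}$. We have $r\gg\delta^{1/(n-2)}$ by the definition of clusters, and $|\nabla v(z)|+r\ll\delta r^{1-n}$. Thus the sum in \eqref{force} vanishes at every finite $\zeta_J$. There are at least two such points and the masses are positive. So the sum cannot vanish at an extreme point of their convex hull, a contradiction.

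Finally take $z=z_*$ and $r=\delta^{1/n}$. The $\zeta_J$ are now finite and distinct, and \eqref{force} gives (F3) with $\bar x_k=x_i+\rho z_*$.

The equations \eqref{bal} are invariant under translations and under $h\mapsto\pm a^\alpha h(a\,\cdot)$, $a>0$. With the notation of (F1) and (F2), they therefore hold for
\[
\lim\frac u{\gamma\sqrt t}=\sum_{j\text{ root}}c_jG(\cdot,\xi_j),\qquad
\lim\frac{-\sigma_k\lambda_k}\gamma\,u\big(x_J+t^{\frac1{n-2}}\mu_k\,\cdot\big)=-1+\sum_{j\in J}\frac{c_j}{|\cdot-y_j|^{n-2}}.
\]
For these two functions, \eqref{bal} is exactly the system of critical point equations in (F1) and in (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Combine Lemma \ref{lem:null} and Proposition \ref{prop:forest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Let $w_j$ be equal to $|u|$ in the $j$-th nodal domain and to zero elsewhere. Then $w_j\in H_0^1(\Omega)$ and
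\[
S\|w_j\|_{2^*}^2\leq\|\nabla w_j\|_2^2=\int_\Omega w_j^{p+1}\leq|\Omega|^{\eps/2^*}\|w_j\|_{2^*}^{p+1}.
\]
Hence $\|\nabla w_j\|_2^2\geq S^{n/2}-o(1)$. By the hypothesis, $\|\nabla w_j\|_2^2\to S^{n/2}$, and $w_j$ is a minimizing sequence for the Sobolev quotient. Such sequences converge up to translations and dilations \cite{L85}, so $w_j=\gamma U_j+o(1)$ in $D^{1,2}(\R^n)$. The $w_j$ vanish outside $\Omega$ and $w_jw_l=0$ for $j\neq l$. Therefore $x_j\in\Omega$ and $Q\to0$, and \eqref{H} holds.

The maximum principle in the nodal domain gives $w_j\leq\cI(w_j^p)$. By Lemma \ref{lem:sub} with $\Phi=U_j$, we have $w_j\leq CU_j$. Lemma \ref{lem:pot}(c), applied to $w_j^p-(\gamma U_j)^{p_0}$, improves this to $w_j\leq(\gamma+o(1))U_j$. Consequently $\max w_j\sim\gamma/\lambda_j$ and
\begin{equation}\label{maxU}
|u|\leq(\gamma+o(1))\max_jU_j.
\end{equation}

Suppose that $Q/\eps\to\infty$. By Lemma \ref{lem:null}, some $i$ has a limit $h$ in \eqref{h} with at least two poles. After this rescaling, the limits of the $U_j$ with $j\neq i$ are bounded near $y=0$. So \eqref{maxU} gives $|h|\leq|y|^{2-n}$, and thus $\sigma_ih_i\leq0$, near the origin. But $h_i(0)=0$ by \eqref{bal}. By the strong maximum principle and unique continuation, $h=\sigma_i|y|^{2-n}$, which has only one pole. Hence $Q=O(\eps)$, and Proposition \ref{prop:forest} applies.
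\end{proof}

\section{Towers of bubbles}\label{sec:tower}

The last ingredient of Theorem \ref{thm:max} is uniqueness.

\begin{prop}\label{prop:uniq}
Let $u$ and $u'$ be $m$-towers, with the same signs $\sigma_k$, at a nondegenerate critical point $\xi$ of $\tau$. Then $u=u'$ for small $\eps$.
\end{prop}

Suppose that $u\neq u'$ along a subsequence. By \eqref{point}, a maximum point $z$ of $|u|$ lies at distance $o(\mu_m)$ from the center of the tower, so we may take $z$ as the center. We do the same for $u'$, with a point $z'$. Put
\[
\theta:=z'-z,\qquad\bar u:=u'(\cdot+\theta),\qquad\Omega_\eps:=\Omega\cap(\Omega-\theta).
\]
Now $u$ and $\bar u$ are described by the same bubbles $U_k$, centered at $z$. A tower has $Q=O(\eps)$, its forest is a path, and $M_k=m-k+1$. With $\Phi=\sum_kU_k$, define
\[
\Theta:=|\theta|+\sup_{\Omega_\eps}\frac{|u-\bar u|}\Phi>0,\qquad w:=\frac{u-\bar u}\Theta,\qquad\bar\theta:=\lim\frac\theta\Theta .
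\]
Then $|w|\leq\Phi$ and $|\Delta w|\leq C\Phi^{p_0}$. Hence $\gamma^{-1}\sigma_k\lambda_kw(z+\mu_k\cdot)\to Z_k$ in $C^1_{loc}(\R^n\setminus\{0\})$, and in $C^1_{loc}(\R^n)$ if $k=m$. The limit satisfies $|Z_k|\leq CU$ and $-\Delta Z_k=p_0(\gamma U)^{p_0-1}Z_k$, and the singularity at the origin is removable. By the nondegeneracy of the standard bubble \cite{BE91},
\[
Z_k=a_k\frac{|y|^2-1}{|y|^2+1}U+b_k\cdot\nabla U,\qquad a_k\in\R,\quad b_k\in\R^n.
\]
Note that $Z_k(0)=-a_k$, $\nabla Z_k(0)=-2\alpha b_k$ and $\int U^{p_0}Z_k=0$.

\begin{lemma}\label{lem:w}
Let $K(x):=-a_1H(x,\xi)+\bar\theta\cdot(\nabla_x+\nabla_\xi)H(x,\xi)$. Uniformly in $\Omega_\eps$,
\begin{equation}\label{w}
w=\gamma\sum_k\frac{\sigma_k}{\lambda_k}Z_k\Big(\frac{\cdot-z}{\mu_k}\Big)+\gamma\sigma_1\lambda_1K+o(\Phi).
\end{equation}
\end{lemma}
\begin{proof}
Call $Z$ the first term on the right, and extend $g=-\Delta w$ by zero outside $\Omega_\eps$. The function $g+\Delta Z$ is $O(\Phi^{p_0})$. It tends to zero in $L^{2n/(n+2)}$ on each annulus $\mu_k/R<|x-z|<R\mu_k$, hence on $\R^n$ by domination. By Lemma \ref{lem:pot}(c), $\cI g=Z+o(\Phi)$.

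By \eqref{point} and elliptic estimates, $u/(\gamma\sigma_1\lambda_1)$ and $u'/(\gamma\sigma_1\lambda_1)$ converge to $G(\cdot,\xi)$ in $C^1$ near $\partial\Omega$, up to the boundary. At $x\in\partial\Omega_\eps$, the difference $u-\bar u$ equals $u'(x)-u'(x+\theta)$ or $u(x)-u(x+\theta)$. So on $\partial\Omega_\eps$
\[
\frac{w-\cI g}{\gamma\sigma_1\lambda_1}=-\bar\theta\cdot\nabla_xG(x,\xi)-a_1|x-\xi|^{2-n}+o(1)=K(x)+o(1),
\]
where we used $\nabla_\xi G(x,\xi)=0$ for $x\in\partial\Omega$. Both $w-\cI g$ and $K$ are harmonic in $\Omega_\eps$, and $\lambda_1\leq C\Phi$. The maximum principle gives \eqref{w}.
\end{proof}

\begin{lemma}\label{lem:a}
We have $\bar\theta=0$ and $a_1=\dots=a_m=0$.
\end{lemma}
\begin{proof}
Rescale $u$, $\bar u$ and $w$ as in \eqref{h}, with $i=k$. The first two converge to the same function $h=c|y|^{2-n}+h_k$. By \eqref{w} and elliptic estimates, the third converges to some $\dot h=\dot c|y|^{2-n}+\dot h_k$, in $C^1_{loc}$ away from the origin. Here $h_k$ and $\dot h_k$ are harmonic near the origin.

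Subtract the identities \eqref{P}, \eqref{F} for $u$ and $\bar u$ on the ball $A$ around $z$ whose radius is a small multiple of $\ell_k$, and divide by $\Theta$. By domination,
\[
\Theta^{-1}\int_A\big(|u|^{p+1}-|\bar u|^{p+1}\big)\to2^*\gamma^{2^*}\sum_{j\geq k}\int_{\R^n}U^{p_0}Z_j=0 .
\]
As in Proposition \ref{prop:harm}, the nonlinear boundary terms disappear in the limit. What remains is the polarized form of \eqref{PF}:
\begin{equation}\label{lin}
\dot c\,h_k(0)+c\,\dot h_k(0)=0,\qquad\dot c\,\nabla h_k(0)+c\,\nabla\dot h_k(0)=0.
\end{equation}
For $k=1$, up to a common rescaling, $h=G(\cdot,\xi)$ and $\dot h=a_1|\cdot-\xi|^{2-n}+K$. Since $\nabla\tau(\xi)=0$, \eqref{lin} becomes $a_1\tau(\xi)=0$ and $D^2\tau(\xi)\bar\theta=0$. So $a_1=0$ and $\bar\theta=0$. For $k\geq2$,
\[
h=\sigma_k\big(|y|^{2-n}-M_k\big),\qquad\dot h=\sigma_k\big(a_k|y|^{2-n}+M_ka_{k-1}\big),
\]
and \eqref{lin} gives $a_k=a_{k-1}$.
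\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
We show that all $b_k$ vanish. Since $\nabla w(z)=0$, we have $b_m=0$. Let $k<m$, and apply Lemma \ref{lem:split} to both towers with $i=k+1$, so that $\rho=\mu_k$ and $\delta=t$. Write the rescaled solutions as $v+\phi$ and $\bar v+\bar\phi$. Their difference $\chi$ satisfies $|\chi|\leq C\Theta(1+\Psi)$, and $\chi/\Theta\to Z_k$ away from the origin.

Let $A$ and $A_0$ be the averages of $f'$ between $v+\phi$ and $\bar v+\bar\phi$, and between $v$ and $\bar v$, respectively. Then $\psi:=\phi-\bar\phi$ vanishes on $\partial B_{r_0}$ and solves
\[
-\Delta\psi=\eta A_0\psi+\eta(A-A_0)\chi .
\]
Where $\Psi$ is below a small constant, the four functions take values in $[\frac14,2]$, and $|A-A_0|\leq C\Psi$. Elsewhere $|A-A_0|\leq C\Psi^{p_0-1}$. Thus $|\Delta\psi|\leq C(n)|\psi|+C\Theta(\Psi+\Psi^{p_0})$. Arguing as for \eqref{absorb}, we get $|\psi|\leq C\Theta\Psi$.

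The function $(v-\bar v)/\Theta$ is annihilated by $-\Delta-\eta A_0$ and has bounded boundary values on the small ball $B_{r_0}$. So it converges in $C^1_{loc}$. Its limit is $Z_k$, because $\psi/\Theta\to0$ away from the origin.

Choose $r\to0$ with $tr^{1-n}\to0$, and let $\Sigma=\partial B_r(0)$. On $\Sigma$, by \eqref{Psi} and gradient estimates, the functions $\phi$, $\bar\phi$, $\psi/\Theta$ are $O(tr^{2-n})$ and their gradients are $O(tr^{1-n})$. Subtracting the identities \eqref{split} for the two solutions gives
\[
\cB(v-\bar v,\phi)+\cB(\bar v,\psi)+\tfrac12\cB(\psi,\phi+\bar\phi)=O(\Theta tr).
\]
The second term is $o(\Theta t)$, since $\nabla\bar v\to0$ on $\Sigma$. The third is $O(\Theta t^2r^{1-n})=o(\Theta t)$. By \eqref{phi0}, the first is $2\alpha\omega\Theta t\,(M_{k+1}\nabla Z_k(0)+o(1))$. Hence $b_k=0$.

Together with Lemma \ref{lem:a}, this shows that $K$ and all $Z_k$ vanish. So $w=o(\Phi)$ by \eqref{w}, and $\theta=o(\Theta)$. This contradicts the definition of $\Theta$.
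\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Consider any sequence of nontrivial solutions with energy at most $\Lambda$ and $\eps\to0$. In \eqref{dec} we have $N\leq m$, and $N\leq m-1$ if $u_0\neq0$. By \eqref{sup}, $\eps^{m-\frac12}\|u\|_\infty$ is bounded along a subsequence. This proves (i).

Under either hypothesis in (ii), \eqref{sup} forces $u_0=0$ and $L=N=m$. No $V_i$ changes sign, since the total energy is below $(m+1)S^{n/2}$. By \cite{CGS89}, each $V_i$ is $\pm\gamma U$ up to translation and dilation, so \eqref{H} holds. No two scales are comparable, hence $u$ is a balanced forest by Theorem \ref{thm:sum}. Bubbles of the same generation have comparable scales, so the forest is a path, and $M_k=m-k+1$. Now (F1) gives $\nabla\tau(\xi)=0$ and $\lambda_1^2\tau(\xi)\sim mt$. Condition (F2) gives $\sigma_{k+1}=-\sigma_k$ and $\lambda_{k+1}\sim(m-k)t\lambda_k$, and (F3) gives $|x_m-x_k|\ll\mu_k$. Thus the parameters in \eqref{H} may be replaced by those in \eqref{tower}. Finally $\|u\|_\infty\sim\gamma/\lambda_m$ by \eqref{point}.

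Part (iii) is Proposition \ref{prop:uniq}.
\end{proof}

\section{Remarks and consequences}\label{sec:rem}

\begin{proof}[Proof of Corollary \ref{cor:star}]
We exclude alternative (b) of Theorem \ref{thm:sum}. Let $\Omega$ be star-shaped about $z$, and let $h=\sum c_jG(\cdot,y_j)$ come from a null configuration in $\Omega$. By \eqref{P} and \eqref{PF}, $\int_{\partial\Omega}h_\nu^2\,(x-z)\cdot\nu=0$. Hence $h_\nu$ vanishes on an open part of $\partial\Omega$. By unique continuation $h\equiv0$, a contradiction.

Now take a null configuration in $\R^n$ with at most five points; compare \cite{CGJL21} for the kernel $1/|x|$. The Kelvin transform about one pole gives a function $b+\sum c_j|y-y_j|^{2-n}=b+O(|y|^{-n})$ with at most four poles, which satisfy
\[
\sum_lc_l=0,\qquad\sum_lc_ly_l=0,\qquad\sum_{l\neq j}c_l\frac{y_l-y_j}{|y_l-y_j|^n}=0\quad\text{for all }j.
\]
So there are three collinear points or four coplanar points.

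For three collinear points, the middle charge has the largest modulus, and the last equation fails at an endpoint. For four collinear points, numbered in order, $c$ lies in the kernel of the antisymmetric matrix with entries $a_{jl}=|y_j-y_l|^{1-n}$, $j<l$. This is impossible, because its Pfaffian $a_{12}a_{34}-a_{13}a_{24}+a_{14}a_{23}$ is positive. If four points span a plane, then for each $j$ the vectors $y_l-y_j$, $l\neq j$, satisfy only one linear relation up to a factor. Since also $\sum_lc_l(y_l-y_j)=0$, the distance $|y_l-y_j|$ does not depend on $l\neq j$. But a plane does not contain four equidistant points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
In the unit ball $\tau(x)=(1-|x|^2)^{2-n}$. Its only critical point is the origin, which is nondegenerate. By Pohozaev's identity, every weak limit $u_0$ is zero. The radial solution with $m$ nodal regions has energy tending to $mS^{n/2}$ \cite[Proposition 3.1]{DIP17} and height of order $\eps^{\frac12-m}$ \cite[Theorem 1.1]{GST18}. If the corollary failed, there would be a sequence of solutions, different from this one and its negative, with energy at most $\Lambda$ and $\eps^{m-\frac32}\|u\|_\infty\to\infty$. By Theorem \ref{thm:max}(ii), along a subsequence both would be $m$-towers at the origin. This contradicts Theorem \ref{thm:max}(iii).
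\end{proof}

\begin{remark}
Two point charges are never in equilibrium, so no cluster of children has exactly two elements. For $m=3$, Theorem \ref{thm:nodal} therefore leaves four patterns: three roots; two roots, one of which has a child; a $3$-tower; and one root with two children. In the last case the root converges to a critical point $\xi$ of $\tau$, both children have the sign opposite to it, and
\[
\lambda_1\sim\Big(\frac{3\kappa_n\eps}{\tau(\xi)}\Big)^{\frac12},\qquad\lambda_2\sim\lambda_3\sim\kappa_n\eps\,\lambda_1,\qquad|x_2-x_3|\sim(2\kappa_n\eps)^{\frac1n}\mu_1 .
\]
The system in (F2) does have solutions with three elements. For $M_j=1$, place the charges $c$, $-2^{1-n}c$, $c$ on a line with spacing $d$, where $c=3/(2-2^{1-n})$ and $d^{n-2}=3c/(2^{n-1}+1)$.
\end{remark}

\begin{remark}
Conditions (F1)--(F3) are necessary conditions. We do not prove that every solution of these finite-dimensional systems comes from solutions of \eqref{eq}. In alternative (b) of Theorem \ref{thm:sum}, and for sequences with a sign-changing profile or a nonzero weak limit, we obtain the bounds \eqref{sup} but not exact rates.
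\end{remark}

\end{document}
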